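\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, hyperref}
\usepackage{microtype, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Bounding $1$-cross intersecting set pair systems\\ by means of exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\{(A_i,B_i)\}_{i=1}^m$ be a set pair system in which $|A_i|\le a$, $|B_i|\le b$, $A_i\cap B_i=\emptyset$, and $|A_i\cap B_j|=1$ for $i\ne j$. King, Magnan and Palmer recently proved that $m\le e^{\sqrt{ab}}$, and asked whether the base $e$ can be lowered. We show that $m\le 2.32^{\sqrt{ab}}$. By a construction of F\"uredi, Gy\'arf\'as and Kir\'aly, no base below $\sqrt5=2.2360\ldots$ is possible. Our bound extends to sets of different sizes, and we show that the constant in Holzman's Bollob\'as-type inequality may be replaced by $O(\sqrt k\cdot 0.58^k)$ when all sets have at least $k$ elements. Under an additional symmetry assumption, satisfied by that construction, we lower the base to $2.2362$.
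\end{abstract}

\section{Introduction} \label{sec:introduction}

Pairs of finite sets $(A_1,B_1),\ldots,(A_m,B_m)$ form a \emph{cross intersecting} system of size $m$ if $A_i\cap B_j$ is empty exactly when $i=j$. The basic result on such systems is due to Bollob\'as.

\begin{theorem}[\cite{B}] \label{thm:bollobas}
If $\{(A_i,B_i)\}_{i=1}^m$ is cross intersecting, and $|A_i|\le a_i$, $|B_i|\le b_i$ for all $i$, then
\begin{equation} \label{eq:bollobas}
\sum_{i=1}^m \frac{1}{\binom{a_i+b_i}{a_i}}\le 1.
\end{equation}
\end{theorem}

F\"uredi, Gy\'arf\'as and Kir\'aly~\cite{FGK} called a system $1$-\emph{cross intersecting} if
\begin{equation} \label{eq:one}
A_i\cap B_i=\emptyset \ \textrm{ for all } i, \qquad |A_i\cap B_j|=1 \ \textrm{ for all } i\ne j.
\end{equation}
One example consists of the five pairs $(\{i,i+1\},\{i+2,i+4\})$, with elements taken modulo $5$. Multiplying copies of it, they obtained $1$-cross intersecting systems with $|A_i|=|B_i|=n$ and $m=5^{n/2}$ for every even $n$. This is still the best growth rate known. They asked how much the upper bound $\binom{2n}{n}$ given by Theorem~\ref{thm:bollobas} can be lowered under condition~(\ref{eq:one}).

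Holzman~\cite{H} proved that for $1$-cross intersecting systems with $a_i,b_i\ge2$, the sum in~(\ref{eq:bollobas}) is at most $\frac{29}{30}$. Kostochka, McCourt and Nahvi~\cite{KMN} replaced this by $\frac56$, the value attained by the five pairs above. An exponential improvement was recently found by King, Magnan and Palmer, using a rank argument.

\begin{theorem}[\cite{KMP}] \label{thm:kmp}
If $\{(A_i,B_i)\}_{i=1}^m$ is $1$-cross intersecting, and $|A_i|\le a$, $|B_i|\le b$ for all $i$, then $m\le e^{\sqrt{ab}}$.
\end{theorem}

So for $a=b=n$ the growth rate of the maximum size lies between $\sqrt5=2.236\ldots$ and $e=2.718\ldots$, and it is asked in~\cite{KMP} whether it is smaller than $e$. Our main result answers this and closes more than four fifths of the gap. As in Theorem~\ref{thm:bollobas}, the sets may have different sizes.

\begin{theorem} \label{thm:main}
Let $\{(A_i,B_i)\}_{i=1}^m$ be $1$-cross intersecting, with $|A_i|\le a_i$ and $|B_i|\le b_i$ for all $i$. Then for every $\rho>0$,
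\[ \sum_{i=1}^m 2.32^{-(\rho a_i+b_i/\rho)/2}\le 1. \]
\end{theorem}

Taking $\rho=\sqrt{b/a}$ gives the following.

\begin{corollary} \label{cor:size}
Let $a,b\ge1$, and let $\{(A_i,B_i)\}_{i=1}^m$ be $1$-cross intersecting, with $|A_i|\le a$ and $|B_i|\le b$ for all $i$. Then $m\le 2.32^{\sqrt{ab}}$.
\end{corollary}

With a separate argument for pairs in which one set is much larger than the other, we deduce that the sum studied in~\cite{H,KMN} is exponentially small in the least set size.

\begin{theorem} \label{thm:binomial}
There is an absolute constant $K$ with the following property. Let $a_i,b_i\ge k\ge1$ be integers, and let $\{(A_i,B_i)\}_{i=1}^m$ be $1$-cross intersecting, with $|A_i|\le a_i$ and $|B_i|\le b_i$ for all $i$. Then
\[ \sum_{i=1}^m \frac{1}{\binom{a_i+b_i}{a_i}}\le K\sqrt k\cdot 0.58^k. \]
\end{theorem}

The construction in~\cite{FGK} shows that $2.32$ cannot be replaced by a number below $\sqrt5$, nor $0.58$ by a number below $\sqrt5/4=0.559\ldots$. We expect $\sqrt5$ to be the true growth rate, but we have not been able to prove this. We come very close to it under an extra hypothesis. The \emph{weight} of an element $v$ is the number of ordered pairs $(i,j)$ with $v\in A_i\cap B_j$. Call a $1$-cross intersecting system \emph{symmetric} if, for all $i\ne j$, the element of $A_i\cap B_j$ and the element of $A_j\cap B_i$ have the same weight. The systems of size $5^{n/2}=(2.23606\ldots)^n$ mentioned above are symmetric.

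\begin{theorem} \label{thm:symmetric}
Let $\{(A_i,B_i)\}_{i=1}^m$ be a symmetric $1$-cross intersecting system, with $|A_i|\le a$ and $|B_i|\le b$ for all $i$. Then $m\le 2.2362^{\sqrt{ab}}$.
\end{theorem}

Finally, we translate Theorem~\ref{thm:main} into the language of graphs, following~\cite{FGK,H}. Let $B_{2m}$ be the bipartite graph with vertices $x_1,\ldots,x_m,y_1,\ldots,y_m$ and edges $x_iy_j$ for $i\ne j$. Let $\PP$ be a partition of its edges into complete bipartite graphs (bicliques). The \emph{thickness} $t_\PP(x)$ is the number of members of $\PP$ containing the vertex $x$. Taking $A_i$ and $B_i$ to be the sets of members containing $x_i$ and $y_i$, respectively, we get a system satisfying~(\ref{eq:one}).

\begin{corollary} \label{cor:graph}
Every biclique partition $\PP$ of $B_{2m}$ satisfies
\[ \sum_{i=1}^m 2.32^{-(t_\PP(x_i)+t_\PP(y_i))/2}\le1. \]
In particular, the thickness at some vertex is at least $1.188\ln m$.
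\end{corollary}

For comparison, Theorem~\ref{thm:kmp} gives $\ln m$, and the construction in~\cite{FGK} has thickness at most $1.243\ln m+O(1)$.

\section{Proof} \label{sec:proof}

Let $\SSS=\{(A_i,B_i)\}_{i=1}^m$ be a $1$-cross intersecting system with ground set $V=\bigcup_i(A_i\cup B_i)$. We use the set-up of~\cite{KMP}. For $v\in V$, let $\va_v,\vb_v\in\{0,1\}^m$ be the indicator vectors of $\{i:v\in A_i\}$ and $\{j:v\in B_j\}$, and let $d_A(v)$, $d_B(v)$ be the sizes of these two disjoint sets. Put
\[ \sigma_v=\sqrt{d_A(v)\,d_B(v)}, \]
so that $\sigma_v^2$ is the weight of $v$. Writing $J$ for the all-ones matrix, condition~(\ref{eq:one}) reads
\begin{equation} \label{eq:matrix}
\sum_{v\in V}\va_v\vb_v^{\top}=J-I.
\end{equation}
If $|A_i|\le a$ and $|B_i|\le b$ for all $i$, then by Cauchy--Schwarz
\begin{equation} \label{eq:cs}
\sum_{v\in V}\sigma_v\le\Bigl(\sum_i|A_i|\Bigr)^{1/2}\Bigl(\sum_i|B_i|\Bigr)^{1/2}\le m\sqrt{ab}.
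\end{equation}
The task is therefore to bound $\sum_v\sigma_v$ from below.

In~\cite{KMP} this is done by subtracting the heaviest terms of~(\ref{eq:matrix}) from $J$ and applying the standard inequality
\begin{equation} \label{eq:rank}
(\tr M)^2\le\rank M\cdot\sum_{i,j}M_{ij}^2.
\end{equation}
Each subtracted term costs one unit of rank. We will work instead with matrices whose entries are sums of decaying exponentials. A term can then be cancelled approximately, at a cost that depends on the accuracy, and the role of the rank is played by the sum of the exponents used.

The first lemma is the substitute for~(\ref{eq:rank}). Its case $m=1$ is a classical inequality for M\"untz polynomials (see~\cite{BE} and \cite[Lemmas~12.3 and~12.4]{E}). For functions $F,G:[0,\infty)\to\RR^m$ we write $\langle F,G\rangle=\int_0^\infty F(s)\cdot G(s)\,ds$ and $\|F\|^2=\langle F,F\rangle$.

\begin{lemma} \label{lem:trace}
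Let $\lambda_1,\ldots,\lambda_r>0$ and $\mathbf u_1,\ldots,\mathbf u_r\in\RR^m$, and let $W$ be the linear span of the functions $e^{-\lambda_k s}\mathbf u_k$, $1\le k\le r$. Then all $F_1,\ldots,F_m\in W$ satisfy
\[ 2\sum_{j=1}^m F_j(0)_j\le\sum_{j=1}^m\|F_j\|^2+2\sum_{k=1}^r\lambda_k, \]
where $F_j(0)_j$ is the $j$th coordinate of $F_j(0)$.
\end{lemma}
\begin{proof}
The operator $D=-\frac{d}{ds}$ maps $W$ to itself. Some of the spanning functions form a basis of $W$, and they are eigenvectors of $D$. Hence $\tr D\le\sum_k\lambda_k$.

Let $f_1,\ldots,f_d$ be an orthonormal basis of $W$, and put $G_j=\sum_\ell f_\ell(0)_j\,f_\ell$. Then $\langle F,G_j\rangle=F(0)_j$ for every $F\in W$. Integrating the derivative of $|f_\ell(s)|^2$ gives $|f_\ell(0)|^2=2\langle Df_\ell,f_\ell\rangle$, so
\[ \sum_{j=1}^m\|G_j\|^2=\sum_{\ell=1}^d|f_\ell(0)|^2=2\tr D\le2\sum_{k=1}^r\lambda_k. \]
It remains to sum the inequalities $2\langle F_j,G_j\rangle\le\|F_j\|^2+\|G_j\|^2$ over $j$.
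\end{proof}

Next we need the error made in approximating one exponential sum by another. The formula is classical as well, and we include its short proof. For a finite set $\Lambda$ of positive numbers, let $W_\Lambda$ be the span of the real functions $e^{-\lambda s}$, $\lambda\in\Lambda$, and let
\[ \Theta_\Lambda(x)=\prod_{\lambda\in\Lambda}\frac{x-\lambda}{x+\lambda}. \]
In particular, $W_\emptyset=\{0\}$ and $\Theta_\emptyset=1$.

\begin{lemma} \label{lem:distance}
Let $\varphi(s)=\sum_p c_pe^{-ps}$ be a finite sum with real $c_p$ and positive $p$. For every $\Lambda$ there is $g\in W_\Lambda$ such that
\[ \|\varphi-g\|^2=\sum_{p,q}\frac{c_pc_q\,\Theta_\Lambda(p)\,\Theta_\Lambda(q)}{p+q}. \]
\end{lemma}
\begin{proof}
Write $\Theta=\Theta_\Lambda$ and $e_x(s)=e^{-xs}$. For each $p$, consider the rational function
\[ R_p(x)=\frac{1-\Theta(p)\Theta(x)}{x+p}. \]
If $p\in\Lambda$, it equals $1/(x+p)$. Otherwise $\Theta(p)\Theta(-p)=1$, so it has no pole at $-p$. In both cases $R_p$ vanishes at infinity, and its poles are simple and lie in $-\Lambda$. Thus it is a linear combination of the functions $1/(x+\lambda)=\langle e_\lambda,e_x\rangle$, $\lambda\in\Lambda$. This gives $g_p\in W_\Lambda$ with $\langle g_p,e_x\rangle=R_p(x)$, that is,
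\[ \langle e_p-g_p,e_x\rangle=\frac{\Theta(p)\Theta(x)}{p+x}\qquad\textrm{for all } x>0. \]
In particular $e_p-g_p$ is orthogonal to $W_\Lambda$, and so $\langle e_p-g_p,e_q-g_q\rangle=\Theta(p)\Theta(q)/(p+q)$. Now take $g=\sum_pc_pg_p$.
\end{proof}

From now on we fix
\[ \varphi(s)=12e^{-30s}+6e^{-10s}+e^{-s}. \]
Note that $\varphi(0)=19$, and that the three exponents add up to $41$. For this function, the error in Lemma~\ref{lem:distance} is
\begin{equation} \label{eq:error}
E(\Lambda)=\frac{12}{5}\alpha^2+\frac95\beta^2+\frac12\gamma^2+\frac{18}{5}\alpha\beta+\frac{24}{31}\alpha\gamma+\frac{12}{11}\beta\gamma,
\end{equation}
where $\alpha=\Theta_\Lambda(30)$, $\beta=\Theta_\Lambda(10)$ and $\gamma=\Theta_\Lambda(1)$. The trade-off between accuracy and cost is measured by
\[ \Psi(z)=\min_\Lambda\Bigl(z^2E(\Lambda)+2\sum_{\lambda\in\Lambda}\lambda\Bigr)\qquad(z\ge0), \]
where $\Lambda$ ranges over the sets $\Lambda_0,\ldots,\Lambda_{21}$ in Table~\ref{tab:sets}.

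\begin{table}[ht]
\centering
\begin{tabular}{r|l|r|r|r|r}
$k$ & $\Lambda_k$ & $L_k$ & $E_k$ & $z_k\approx$ & $\delta_k\le$\\ \hline
0 & $\emptyset$ & 0 & 10.1652 & & \\
1 & $\{0.25\}$ & 0.25 & 8.5773 & 0.56 & 0.8911\\
2 & $\{0.5\}$ & 0.5 & 7.5032 & 0.68 & 0.7329\\
3 & $\{1\}$ & 1 & 6.0607 & 0.83 & 1.2011\\
4 & $\{1.5\}$ & 1.5 & 5.0741 & 1.01 & 0.9933\\
5 & $\{2\}$ & 2 & 4.3249 & 1.16 & 0.8656\\
6 & $\{3\}$ & 3 & 3.2291 & 1.35 & 1.4805\\
7 & $\{4\}$ & 4 & 2.4582 & 1.61 & 1.2417\\
8 & $\{5\}$ & 5 & 1.8928 & 1.88 & 1.0634\\
9 & $\{6\}$ & 6 & 1.4709 & 2.18 & 0.9186\\
10 & $\{7.4,\ 0.1\}$ & 7.5 & 1.0249 & 2.59 & 1.1568\\
11 & $\{8.8,\ 0.2\}$ & 9 & 0.7073 & 3.07 & 0.9762\\
12 & $\{10.6,\ 0.4\}$ & 11 & 0.4214 & 3.74 & 1.0694\\
13 & $\{12.4,\ 0.6\}$ & 13 & 0.2406 & 4.70 & 0.8505\\
14 & $\{14.2,\ 0.8\}$ & 15 & 0.1296 & 6.00 & 0.6664\\
15 & $\{16.1,\ 0.9\}$ & 17 & 0.0634 & 7.77 & 0.5146\\
16 & $\{17.9,\ 1.1\}$ & 19 & 0.0313 & 11.16 & 0.3584\\
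17 & $\{19.2,\ 1.3\}$ & 20.5 & 0.0215 & 17.50 & 0.1715\\
18 & $\{21.5,\ 3.7,\ 0.8\}$ & 26 & 0.0079 & 28.44 & 0.3868\\
19 & $\{24,\ 6.1,\ 0.9\}$ & 31 & 0.0026 & 43.44 & 0.2303\\
20 & $\{26.8,\ 8.25,\ 0.95\}$ & 36 & 0.0005 & 69.01 & 0.1450\\
21 & $\{30,\ 10,\ 1\}$ & 41 & 0 & 141.42 & 0.0708
\end{tabular}
\caption{The sets of exponents. The last column adds up to $15.9849$.}
\label{tab:sets}
\end{table}

\begin{lemma} \label{lem:integral}
We have $\displaystyle\int_0^\infty\frac{\Psi(z)}{z^2}\,dz\le 38\ln2.32$.
\end{lemma}
\begin{proof}
In Table~\ref{tab:sets}, $L_k$ is the sum of the elements of $\Lambda_k$. The entry $E_k$ is an upper bound on the rational number $E(\Lambda_k)$, checked by substitution in~(\ref{eq:error}). For $1\le k\le21$ define
\[ z_k=\sqrt{\frac{2(L_k-L_{k-1})}{E_{k-1}-E_k}},\qquad \delta_k=\sqrt{2(L_k-L_{k-1})(E_{k-1}-E_k)}, \]
and put $z_0=0$, $z_{22}=\infty$. The table shows that the $z_k$ increase. On the interval $[z_k,z_{k+1})$ we use the bound $\Psi(z)\le z^2E_k+2L_k$. Since $L_0=E_{21}=0$, summation by parts gives
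\[ \int_0^\infty\frac{\Psi(z)}{z^2}\,dz\le\sum_{k=1}^{21}\Bigl((E_{k-1}-E_k)z_k+\frac{2(L_k-L_{k-1})}{z_k}\Bigr)=2\sum_{k=1}^{21}\delta_k<31.97, \]
whereas $38\ln2.32=31.979\ldots$.
\end{proof}

These three lemmas yield Corollary~\ref{cor:size} up to a constant factor.

\begin{lemma} \label{lem:weak}
If $|A_i|\le a$ and $|B_i|\le b$ for all $i$, then $m\le e^3\cdot2.32^{\sqrt{ab}}$.
\end{lemma}
\begin{proof}
Fix $t>0$. For each $v\in V$, choose a set $\Lambda(v)$ attaining the minimum in $\Psi(t\sigma_v)$. By Lemma~\ref{lem:distance}, there is $g_v\in W_{\Lambda(v)}$ with $\|\varphi-g_v\|^2=E(\Lambda(v))$. Let $\mathbf 1\in\RR^m$ be the all-ones vector, and define
\[ F_j(s)=t\Bigl(\varphi(s)\mathbf 1-\sum_{v\in B_j}g_v(s)\,\va_v\Bigr)\qquad(1\le j\le m). \]
By~(\ref{eq:one}), the $j$th coordinate of $F_j$ is $t\varphi$, and for $i\ne j$ its $i$th coordinate is $t(\varphi-g_v)$, where $v$ is the element of $A_i\cap B_j$. Each $v$ occurs in this way for exactly $\sigma_v^2$ pairs $(i,j)$. Hence
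\[ \sum_jF_j(0)_j=19tm,\qquad \sum_j\|F_j\|^2=t^2m\|\varphi\|^2+\sum_{v\in V}t^2\sigma_v^2E(\Lambda(v)). \]
Every $F_j$ lies in the span of the functions $e^{-30s}\mathbf 1$, $e^{-10s}\mathbf 1$, $e^{-s}\mathbf 1$ and $e^{-\lambda s}\va_v$, where $v\in V$ and $\lambda\in\Lambda(v)$. As $\|\varphi\|^2=E(\emptyset)<11$, Lemma~\ref{lem:trace} gives
\[ 38tm\le11t^2m+82+\sum_{v\in V}\Psi(t\sigma_v). \]
This holds for every $t>0$. We divide by $t^2$ and integrate over $\frac1m\le t\le1$. Elements with $\sigma_v=0$ contribute nothing, since $\Psi(0)=0$. For the others, we substitute $z=t\sigma_v$ and apply Lemma~\ref{lem:integral}. The result is
\[ 38m\ln m\le93m+38\ln2.32\cdot\sum_{v\in V}\sigma_v, \]
and the lemma follows from~(\ref{eq:cs}).
\end{proof}

To remove the factor $e^3$ we use the tensor power trick, with the product construction of~\cite{FGK}. Let $\TT=\{(A'_\ell,B'_\ell)\}_{\ell=1}^{m'}$ be a second $1$-cross intersecting system. For each $1\le i\le m$ take a copy $\{(A'_{i,\ell},B'_{i,\ell})\}_{\ell=1}^{m'}$ of $\TT$, the ground sets of the copies being disjoint from each other and from $V$. The product $\SSS\times\TT$ consists of the $mm'$ pairs $(A_i\cup A'_{i,\ell},\,B_i\cup B'_{i,\ell})$. Two pairs with different first indices meet only in $V$, and two pairs with the same first index meet only in the corresponding copy of $\TT$. So the product is $1$-cross intersecting. The weights of elements of $V$ are multiplied by $(m')^2$ and all other weights are unchanged, so a product of symmetric systems is symmetric. We write $\SSS^n$ for the $n$-fold product of $\SSS$ with itself.

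\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that
\[ Z(\SSS)=\sum_i2.32^{-(\rho|A_i|+|B_i|/\rho)/2} \]
is at most $1$. Clearly $Z(\SSS^n)=Z(\SSS)^n$. Divide the pairs of $\SSS^n$ into classes according to the sizes $(a,b)$ of their two sets. There are at most $(n|V|+1)^2$ classes, and each is a $1$-cross intersecting system. Since $(\rho a+b/\rho)/2\ge\sqrt{ab}$, Lemma~\ref{lem:weak} shows that each class contributes at most $e^3$ to $Z(\SSS^n)$. Thus $Z(\SSS)^n\le e^3(n|V|+1)^2$ for all $n$, which forces $Z(\SSS)\le1$.
\end{proof}

The bound $2.32^{\sqrt{ab}}$ is poor when $b$ is much larger than $a$. For Theorem~\ref{thm:binomial} we supplement it with the next lemma, whose proof is a weighted version of the rank argument in~\cite{KMP}.

\begin{lemma} \label{lem:unbalanced}
If $|A_i|\le a_i$ and $|B_i|\le b_i$ for all $i$, where $a_i,b_i$ are positive integers, then
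\[ \sum_{i=1}^m\Bigl(2+\frac{b_i}{a_i}\Bigr)^{-a_i}\le1. \]
\end{lemma}
\begin{proof}
By adding new elements, each to a single set, we may assume that $|A_i|=a_i$. Let $\mu_i$ be the $i$th term of the sum, and suppose that $\mu=\sum_i\mu_i>1$. Label the ground set $1,\ldots,N$ so that the numbers $\eta_v=\sum_{j:\,v\in B_j}\mu_j$ are non-increasing, and put $\eta_{N+1}=0$.

For $0\le k\le N$ let $M_k=J-\sum_{v\le k}\va_v\vb_v^\top$. By~(\ref{eq:matrix}), this is a $0$--$1$ matrix with ones on the diagonal, and its rank is at most $k+1$. Put
\[ r_k(i)=\sum_j(M_k)_{ij}\,\mu_j,\qquad h_k=\sum_i\frac{\mu_i}{r_k(i)}. \]
The matrix with entries $(M_k)_{ij}\sqrt{\mu_i\mu_j}/r_k(i)$ has the same rank as $M_k$. Both its trace and the sum of the squares of its entries equal $h_k$. So $h_k\le k+1$ by~(\ref{eq:rank}). As $h_0=1$, summation by parts gives
\begin{equation} \label{eq:abel}
\sum_{k=1}^N\eta_k(h_k-h_{k-1})=\sum_{k=1}^N(\eta_k-\eta_{k+1})(h_k-1)\le\sum_{k=1}^N\eta_k\le\sum_i\mu_ib_i.
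\end{equation}

The difference $r_{k-1}(i)-r_k(i)$ is $\eta_k$ if $k\in A_i$, and $0$ otherwise. Hence, with $q_{ik}=r_{k-1}(i)/r_k(i)$, the left-hand side of~(\ref{eq:abel}) equals
\[ \sum_i\mu_i\sum_{k\in A_i}\Bigl(q_{ik}+\frac1{q_{ik}}-2\Bigr). \]
Moreover $\prod_{k\in A_i}q_{ik}=r_0(i)/r_N(i)=\mu/\mu_i>(2+b_i/a_i)^{a_i}$. By the inequality of arithmetic and geometric means, $\sum_{k\in A_i}(q_{ik}-2)>b_i$ for every $i$. This contradicts~(\ref{eq:abel}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
The roles of the $A_i$ and the $B_i$ can be interchanged, so it suffices to bound the contribution of the indices with $a_i\le b_i$. We use the standard estimate (see~\cite[Chapter~10, Lemma~7]{MS})
\begin{equation} \label{eq:stirling}
\binom{a+b}{a}\ge\frac1{\sqrt{8a}}\Bigl((1+x)\bigl(1+\tfrac1x\bigr)^x\Bigr)^a,\qquad\textrm{where } x=\frac ba,
\end{equation}
and split these indices into two groups.

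\paragraph{Case 1.} Indices with $b_i>3a_i$.

For $x\ge3$ we have
\[ \frac{2+x}{(1+x)(1+1/x)^x}\le\frac54\cdot\frac{27}{64}<0.58. \]
By~(\ref{eq:stirling}) and Lemma~\ref{lem:unbalanced}, these indices together contribute at most $\max_{a\ge k}\sqrt{8a}\cdot0.58^a=\sqrt{8k}\cdot0.58^k$.

\paragraph{Case 2.} Indices with $a_i\le b_i\le3a_i$.

By Corollary~\ref{cor:size} and~(\ref{eq:stirling}), the indices with $(a_i,b_i)=(a,b)$ contribute at most $\sqrt{8a}\,e^{a\psi(b/a)}$, where
\[ \psi(x)=\sqrt x\,\ln2.32-(1+x)\ln(1+x)+x\ln x. \]
Here $\psi(1)=\ln0.58$. Using $\ln(1+\frac1x)\ge\frac2{2x+1}$, we find for $1\le x\le3$ that
\[ \sqrt x\,\psi'(x)\le\frac{\ln2.32}2-\frac{2\sqrt x}{2x+1}\le0.421-\frac{2\sqrt3}7<-0.07, \]
and so $\psi'(x)<-0.04$. The contribution of $(a,b)$ is therefore at most $\sqrt{8a}\cdot0.58^ae^{-0.04(b-a)}$. Summing over $b\ge a\ge k$ gives $O(\sqrt k\cdot0.58^k)$, as required.
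\end{proof}

For symmetric systems, the matrices obtained from $J$ by subtracting the heaviest terms of~(\ref{eq:matrix}) are symmetric. This lets us follow their eigenvalues.

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Define $f(x)=x^2-2x-2x\ln\frac x2$ for $0<x\le2$, and $f(x)=0$ for all other real $x$. The function $f$ is continuous, concave on $(0,1)$ and convex on $(1,2)$, and $f(2)=f'(2)=0$. It is therefore nonnegative and unimodal. Its maximum is attained between $0.406$ and $0.407$, and equals $\kappa^2$, where $0.8<\kappa<0.80475$. In particular $e^\kappa<2.2362$. On $(0,2]$ we have $f(x)-xf'(x)=2x-x^2$, and elsewhere $2x-x^2\le0$. Hence, for every real $\lambda$ and every $t>0$,
\begin{equation} \label{eq:drift}
-\frac{d}{dt}\,\frac{f(t\lambda)}t\ge\frac{2\lambda}t-\lambda^2.
\end{equation}

For $t>0$ let
\[ M(t)=J-\sum_{v:\,t\sigma_v\ge\kappa}\va_v\vb_v^\top. \]
By~(\ref{eq:matrix}) and the hypothesis, $M(t)$ is a symmetric $0$--$1$ matrix. Its eigenvalues $\lambda_1(t),\ldots,\lambda_m(t)$ satisfy
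\[ \sum_\ell\lambda_\ell(t)=m,\qquad\sum_\ell\lambda_\ell(t)^2=m+\sum_{v:\,t\sigma_v<\kappa}\sigma_v^2. \]
We follow $\Phi(t)=\frac1t\sum_\ell f(t\lambda_\ell(t))$ as $t$ grows from $\frac1m$ to $1$. Since $\sigma_v\le\frac m2$ for all $v$, we have $M(\frac1m)=J$, and so $\Phi(\frac1m)=mf(1)<m$. Also $\Phi(1)\ge0$.

The matrix $M(t)$ changes only at the times $t=\kappa/\sigma_v$. If $k$ elements share such a time, the change is symmetric and has rank at most $k$. By eigenvalue interlacing, the number of eigenvalues in any interval then changes by at most $k$. The sets $\{x:f(x)>y\}$, $0<y<\kappa^2$, are intervals, so integrating over $y$ shows that $\Phi$ jumps by at most $k\kappa^2/t$. This is $\kappa\sigma_v$ for each of the $k$ elements. Between the jumps we apply~(\ref{eq:drift}) to every eigenvalue. Altogether,
\[ m+\kappa\sum_v\sigma_v\ge\int_{1/m}^1\Bigl(\frac{2m}t-m-\sum_{v:\,t\sigma_v<\kappa}\sigma_v^2\Bigr)dt\ge2m\ln m-m-\kappa\sum_v\sigma_v. \]
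With~(\ref{eq:cs}) this gives $\ln m\le1+\kappa\sqrt{ab}$. Applying the same bound to the symmetric system $\SSS^n$, we get $n\ln m\le1+\kappa n\sqrt{ab}$ for all $n$. Hence $m\le e^{\kappa\sqrt{ab}}\le2.2362^{\sqrt{ab}}$.
\end{proof}

\end{document}
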